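\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}

\title{On low--dimensional subsets of sets with large energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
Suppose that a finite subset $A$ of an Abelian group has additive energy at least $|A|^3/K$.
We show that for every $\alpha\le \frac12K^{-1/3}$ at least $\alpha|A|$ of its elements lie in the
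$\{-1,0,1\}$--span of a set of size
$O(\alpha K+(1+\alpha K^{1/2})\log|A|+\log^{O(1)}(2K))$.
Apart from the last term, this is best possible up to an absolute constant.
At the densities of order $K^{-1/2}$ and $K^{-1/3}$, considered by Shkredov and by Sanders,
the bound $K\log|A|$ is replaced by the optimal bounds
$K^{1/2}+\log|A|$ and $K^{2/3}+K^{1/6}\log|A|$.
The proof uses entropy.
}

\section{Introduction.}

Throughout, $G$ is an Abelian group and $A\subseteq G$ is finite and nonempty.
The {\it additive energy} $T_2(A)$ is the number of solutions of $a_1+a_2=a_3+a_4$ in $A$.
For a finite $\Lambda\subseteq G$, the set $\Span\Lambda$ consists of the sums
$\sum_{\lambda\in\Lambda}\varepsilon_\lambda\lambda$ with $\varepsilon_\lambda\in\{-1,0,1\}$,
and $\Lambda$ is {\it dissociated} if only the trivial sum vanishes.
The {\it dimension} $\dim B$ is the largest size of a dissociated subset of $B$.
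A maximal dissociated subset $\Lambda$ of $B$ satisfies $B\subseteq\Span\Lambda$,
so $B$ is spanned by $\dim B$ of its own elements.
Logarithms are natural, and the constants in $O(\cdot)$, $\ll$, $\gg$ are absolute.

How much of a set with large energy can be spanned by few elements?
The following answer is the main result of \cite{Sh}.

\begin{theorem}[Shkredov]\label{t:Sh}
Let $0<\varepsilon\le1/2$, $|A|\ge2^{32/\varepsilon}$ and
$$1\le K\le\min\{(2^{-58}\varepsilon^{-4}|A|/\log_2|A|)^{1/(3/2+\varepsilon)},\,|A|^\varepsilon\}.$$
If $T_2(A)\ge|A|^3/K$, then $|A\cap\Span\Lambda|\ge\frac12K^{-1/2-\varepsilon}|A|$
for some $\Lambda$ with $|\Lambda|\ll\varepsilon^{-2}K\log|A|$.
\end{theorem}

Sanders \cite{Sa} removed the restrictions on $K$ and reached the largest possible density.

\begin{theorem}[Sanders]\label{t:Sa}
If $|A|\ge2$ and $T_2(A)\ge|A|^3/K$, then $|A\cap\Span\Lambda|\gg K^{-1/3}|A|$
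for some $\Lambda$ with $|\Lambda|\ll K\log|A|$.
\end{theorem}

Shkredov and Yekhanin \cite{SY} gave an asymmetric version, in which a subset of dimension $O(K\log|A|)$
carries a positive proportion of the energy.
Smaller dimension has been obtained at much smaller densities.
Schoen and Shkredov \cite{SS} found a subset of size $\gg K^{-25/8}|A|$ and dimension $O(K^{7/8}\log|A|)$.
Their results on sets with small doubling also give dimension $O(\log|A|)$ at a density which is quasi--polynomial in $1/K$.
In groups of bounded exponent this density can be made a power of $1/K$, by combining
the Balog--Szemer\'edi--Gowers theorem with the theorem of Gowers, Green, Manners and Tao \cite{GGMT}.
Recently Leng and Mili\'cevi\'c \cite[Theorem 7]{LM} proved a result on the common energy of two subsets of $\mathbb F_p^N$.
For one set it gives density $(2K)^{-O(\log\log|A|)}$ and dimension $(\log|A|)^{O(\log\log\log|A|)}$.

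Our main result treats all densities at once.

\begin{theorem}\label{t:main}
There is an absolute constant $C\ge1$ with the following property.
Let $K\ge1$, $T_2(A)\ge|A|^3/K$ and $0<\alpha\le\frac12K^{-1/3}$.
Then there is $B\subseteq A$ with $|B|\ge\alpha|A|$ and
\begin{equation}\label{f:main}
\dim B\ll\alpha K+(1+\alpha K^{1/2})\log|A|+\log^C(2K).
\end{equation}
Besides, there is $B'\subseteq A$ with $T_2(B')\ge T_2(A)/16$ and $\dim B'\ll K+K^{1/2}\log|A|$.
\end{theorem}

\begin{corollary}\label{c:main}
If $T_2(A)\ge|A|^3/K$, then there are $\Lambda_1,\Lambda_2,\Lambda_3\subseteq A$ with
\begin{align*}
|A\cap\Span\Lambda_1|&\ge\tfrac12K^{-1/2}|A|, & |\Lambda_1|&\ll K^{1/2}+\log|A|,\\
|A\cap\Span\Lambda_2|&\ge\tfrac12K^{-1/3}|A|, & |\Lambda_2|&\ll K^{2/3}+K^{1/6}\log|A|,\\
|A\cap\Span\Lambda_3|&\ge\tfrac12K^{-1}|A|, & |\Lambda_3|&\ll \log|A|+\log^C(2K).
\end{align*}
\end{corollary}

Two well--known examples give a matching lower bound.

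\begin{proposition}\label{p:lower}
Let $K\le n$ be powers of $4$ and $1/K\le\alpha\le1$.
There is a subset $A$ of some $(\mathbb Z/2\mathbb Z)^N$ with $|A|=n$ and $T_2(A)\ge n^3/K$ such that
$|A\cap\Span\Lambda|\ge\alpha n$ implies
$$|\Lambda|\gg\alpha K+\alpha K^{1/2}\log n+\log(\alpha n).$$
\end{proposition}

Since $\log n\le\log(\alpha n)+\log K$ here, the bound (\ref{f:main}) has the right order of magnitude
whenever $\alpha K\ge\log^C(2K)$.
In particular, the first two lines of Corollary \ref{c:main} are optimal up to absolute constants
in the whole range $1\le K\le|A|$.
We do not determine the best form of the last term in (\ref{f:main}).
It matters only when both $\alpha K$ and $\log|A|$ are below $\log^C(2K)$, and it cannot be deleted
(see Note \ref{n:cube}).

In \S\ref{s:entropy} we bound dimension in terms of entropy.
In \S\ref{s:higher} we extract a low--dimensional set from a large higher energy.
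There we lose a constant factor in the size and a polylogarithmic factor in the dimension.
In \S\ref{s:doubling} the second loss is removed for sets with small doubling.
Theorem \ref{t:main} is deduced in \S\ref{s:proof}, and the examples are in \S\ref{s:examples}.

The closest work in method is \cite{LM}.
It studies higher energies through the quantity $2H(X_1,\dots,X_k)-H(X_1+\dots+X_k)$ and passes, with some loss,
to exchangeable and almost independent variables.
The splitting in our Lemma \ref{l:step} is that of \cite[Lemma 18]{LM}.
What we add is that keeping both outcomes of the splitting gives a step with no loss.
Distinguishing fast from slow growth of higher energies goes back to Bateman and Katz \cite{BK}.
Playing a sum against its fibres is an idea of \cite{GGMT}, and square roots of convolution powers are combined
with entropy increments in \cite{PRS}.

\section{On dimension and entropy.}\label{s:entropy}

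We identify a set with its indicator function.
For a finitely supported $f:G\to\mathbb R$ let $f^{*k}$ be the convolution of $k$ copies of $f$, and put
$$T_k(f)=\sum_xf^{*k}(x)^2=\int|\widehat f|^{2k}.$$
Integrals are over the dual group, with its Haar probability measure.
Thus $T_2^{1/4}$ is a norm, and if $\|f\|_2=1$ then $T_k(f)^{1/(k-1)}$ is nondecreasing in $k\ge2$, by H\"older's inequality.
We use the Pl\"unnecke--Ruzsa inequality (see \cite{TV}):
if $|A+A|\le M|A|$ or $|A-A|\le M|A|$, then $|iA-jA|\le M^{i+j}|A|$.

All random variables take finitely many values, $H$ is Shannon entropy and $I$ is mutual information.
For independent $G$--valued $Z,Y_1,\dots,Y_N$ the Kaimanovich--Vershik inequality \cite{KV} states that
\begin{equation}\label{f:KV}
H(Z+Y_1+\dots+Y_N)-H(Z)\le\sum_i\big(H(Z+Y_i)-H(Z)\big).
\end{equation}
If $X_1,X_2,\dots$ are independent and identically distributed and $S_m=X_1+\dots+X_m$, then
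$I(X_1;S_m)=H(S_m)-H(S_{m-1})$, and this is nonincreasing in $m$.

For $G$--valued $U,V,Y$ and $a\in G$ put
$$\rho(a;U,V)=\sum_x\sqrt{\PP(U=x)\PP(V=x+a)}\in[0,1],\qquad \rho_Y(a)=\rho(a;Y,Y).$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{f:mono}
\rho_{Y+Y'}(a)\ge\rho_Y(a)\quad\mbox{for $Y'$ independent of $Y$.}
\end{equation}
We call $Y$ the {\it mixture} of $U$ and $V$ if its law is the average of their laws. In this case
\begin{equation}\label{f:mix}
\rho_Y(a)\ge\tfrac12\rho(a;U,V),\qquad H(Y)\le\log2+\tfrac12\big(H(U)+H(V)\big).
\end{equation}

The first lemma is a form of Chang's theorem \cite{Ch}; compare \cite{IMR}.

\begin{lemma}\label{l:chang}
For $\theta>0$ we have $\dim\{a:\rho_Y(a)\ge\theta\}\le2\theta^{-2}H(Y)$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=\PP(Y=x)^{1/2}$ and $\nu=|\widehat\varphi|^2$.
Then $\int\nu=1$ and $\rho_Y(a)=\int\nu(\gamma)\,\mathrm{Re}\,\gamma(a)$.
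Differentiating the Hausdorff--Young inequality at the exponent $2$ gives Hirschman's inequality \cite{Hi}
$\int\nu\log\nu\le H(Y)$.
Let $\Lambda$ be a dissociated set on which $\rho_Y\ge\theta$, and put
$F(\gamma)=\theta\sum_{\lambda\in\Lambda}\mathrm{Re}\,\gamma(\lambda)$.
We have $e^{\theta x}\le\cosh\theta+x\sinh\theta$ for $|x|\le1$.
Expanding the product and using dissociativity, we get $\int e^F\le(\cosh\theta)^{|\Lambda|}\le e^{\theta^2|\Lambda|/2}$.
By Jensen's inequality,
$$\theta^2|\Lambda|\le\int F\nu\le\int\nu\log\nu+\log\int e^F\le H(Y)+\theta^2|\Lambda|/2 ,$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{l:triple}
Let $X,U$ have any joint distribution and let $V=X+U$. Then
$$\sum_a\PP(X=a)\log\frac1{\rho(a;U,V)}\le\frac{I(X;U)+I(X;V)}2 .$$
\end{lemma}

\begin{proof}
Put $q_a(x)=\PP(U=x\mid X=a)=\PP(V=x+a\mid X=a)$. Summing over the support of $q_a$, we have
$$\rho(a;U,V)\ge\sum_xq_a(x)\left(\frac{\PP(U=x)}{q_a(x)}\cdot\frac{\PP(V=x+a)}{q_a(x)}\right)^{1/2}.$$
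Take logarithms, apply Jensen's inequality and average over $a$.
\end{proof}

\section{On higher energies.}\label{s:higher}

In this section and the next one we assume that
\begin{equation}\label{f:standing}
|A|=n,\qquad \ell=\log n,\qquad |A+A|\le e^Ln,
\end{equation}
where $L$ is an integer exceeding a sufficiently large absolute constant.

\begin{proposition}\label{p:higher}
There is an absolute integer $C_1\ge1$ with the following property.
Let $f\ge0$ be supported on $A$, $\|f\|_2=1$, and let $T_k(f)\ge R^k/n$ for some $R>0$ and $k>L$.
Then there is $B\subseteq A$ with $|B|\gg R$ and $\dim B\ll\ell+kL^{C_1}$.
\end{proposition}

The main task is to turn the hypothesis into a statement about sums of independent variables.

\begin{definition}
Let $\bX=(X_1,\dots,X_k)$, $k\ge2$, be a random vector in $A^k$ whose coordinates have a common law.
Write $\Sigma\bX$ for the sum of the coordinates, and put
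$$D(\bX)=kH(X_1)-H(\bX)\ge0,$$
$$\Psi(\bX)=H(\bX\mid\Sigma\bX)-D(\bX)=2H(\bX)-H(\Sigma\bX)-kH(X_1).$$
Let $g(\bX)$, $d(\bX)$, $\psi(\bX)$ be the numbers $H(\bX\mid\Sigma\bX)$, $D(\bX)$, $\Psi(\bX)$ divided by $k-1$.
If the coordinates are independent with law $\mu$, we write $g_k(\mu)$ for $g(\bX)$.
We call $\bX$ a {\it configuration of length $k$} if its law is invariant under permutations of the coordinates.
\end{definition}

The sum and $k-1$ coordinates determine the remaining coordinate, so
\begin{equation}\label{f:trivial}
\psi(\bX)+d(\bX)=g(\bX)\le H(X_1)\le\ell .
\end{equation}

\begin{lemma}\label{l:start}
Let $f\ge0$ be supported on $A$ and $\|f\|_2=1$.
For every $k\ge2$ there is a configuration $\bX$ of length $k$ with $\Psi(\bX)\ge\log T_k(f)$.
\end{lemma}

\begin{proof}
Give $(x_1,\dots,x_k)$ the probability $f(x_1)\cdots f(x_k)f^{*k}(x_1+\dots+x_k)/T_k(f)$.
Then $\Sigma\bX$ has the law $(f^{*k})^2/T_k(f)$, whence
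$$2H(\bX)-H(\Sigma\bX)=\log T_k(f)-k\,\E\log f(X_1)^2 .$$
Since $f^2$ is a probability measure, $-\E\log f(X_1)^2\ge H(X_1)$.
\end{proof}

The next lemma allows us to raise the penalty for dependence at no cost.

\begin{lemma}\label{l:step}
Let $\bX$ be a configuration of length $k=16j$, $j\ge2$, and let $\eta\ge0$.
There is a configuration $\bX^\circ$ of length $j$ or $31j$ such that
$$\psi(\bX^\circ)-\tfrac{500}{499}\,\eta\sqrt{d(\bX^\circ)}\ \ge\ \psi(\bX)-\eta\sqrt{d(\bX)} .$$
\end{lemma}

\begin{proof}
Write $\bX=(\bU,\bV)$, where $\bU$ consists of the first $j$ coordinates.
Put $S=\Sigma\bX$, $T=\Sigma\bU$, $d=d(\bX)$ and $\sigma=H(\bU\mid\bV,S)$.

{\it A long configuration.}
Let $\bX'$ be a conditionally independent copy of $\bX$ given $S$. Then $T=\Sigma\bX'-\Sigma\bV$ and
$$H(\bV,\bX')=2H(\bX)-H(S)-\sigma,\qquad H(T)=H(\bU)-H(\bU\mid T)\le H(\bU)-\sigma .$$
Let $(\bV_1,\bX_1')$ be a conditionally independent copy of $(\bV,\bX')$ given $T$.
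The vectors $\bY=(\bV,\bX'_1)$ and $\bY_1=(\bV_1,\bX')$ have length $31j$, the same law and the same sum. Hence
$$2H(\bY)-H(\Sigma\bY)\ge H(\bY,\bY_1)=2H(\bV,\bX')-H(T).$$
Substituting the previous display and subtracting $(2k-j)H(X_1)$, we obtain the first of the inequalities
\begin{equation}\label{f:long}
\Psi(\bY)\ge2\Psi(\bX)-\sigma+D(\bU),\qquad D(\bY)\le2D(\bX)-D(\bU).
\end{equation}
The second one follows from $D(\bY)=D(\bV)+D(\bX)+I(\bV;\bX_1')$ and
$$I(\bV;\bX'_1)\le I(\bV;T)\le I(\bV;\bU)=D(\bX)-D(\bU)-D(\bV).$$
Permuting the coordinates of $\bY$ uniformly at random keeps the sum and does not decrease the entropy.
So we may assume that $\bY$ is a configuration satisfying (\ref{f:long}).

{\it Short configurations.}
We use the familiar fact that conditioning on a few coordinates reduces correlations (see e.g.\ \cite{RT}).
The numbers $u_m=I(X_m;X_1,\dots,X_{m-1})$, $1\le m\le k$, are nonnegative and nondecreasing, and their sum is $D(\bX)$.
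Therefore $u_{8j+1}\le D(\bX)/(8j)\le2d$.
For $0\le i\le7$ let $W_i$ consist of the first $ij$ coordinates of $\bV$. By symmetry,
$$D_i:=jH(X_1\mid W_i)-H(\bU\mid W_i)=\sum_{m=1}^j(u_{ij+m}-u_{ij+1})\le(j-1)(u_{(i+1)j+1}-u_{ij+1}).$$
Choose $i$ with the least $D_i$. Then $D_i\le(j-1)d/4$ and $D_i\le D_0=D(\bU)$.
Let $\bU_w$ be the configuration $\bU$ conditioned on $W_i=w$.
Since $H(\bU\mid T,W_i)\ge\sigma$, averaging over $w$ gives
\begin{equation}\label{f:short}
\E_w\Psi(\bU_w)\ge\sigma-D(\bU),\qquad \E_wD(\bU_w)=D_i .
\end{equation}

{\it The choice.}
Put $p=(j-1)/(2k-2)\ge1/62$, so that $1-p=(31j-1)/(2k-2)$.
Select a configuration $\bX^\circ$ at random: with probability $p$ take $\bU_w$ for a random $w$, and otherwise take $\bY$.
By (\ref{f:long}) and (\ref{f:short}), $\E\psi(\bX^\circ)\ge\psi(\bX)$.
Moreover, $d_1=D_i/(j-1)\le d/4$ and $d_2=d(\bY)$ satisfy $pd_1+(1-p)d_2\le d$.
Using concavity and the identity $2\sqrt{dy}=d+y-(\sqrt d-\sqrt y)^2$, we get
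$$\E\sqrt{d(\bX^\circ)}\le p\sqrt{d_1}+(1-p)\sqrt{d_2}\le(1-p/8)\sqrt d\le\tfrac{499}{500}\sqrt d .$$
Thus the required inequality holds on average, and so for some choice of $\bX^\circ$.
\end{proof}

\begin{lemma}\label{l:transfer}
If $\bX$ is a configuration of length $k$ whose coordinates have law $\mu$, then
$$g_k(\mu)\ge g(\bX)-3L\sqrt{d(\bX)}-\frac{\ell-H(\mu)+3L}{k-1}.$$
\end{lemma}

\begin{proof}
The number $D=D(\bX)$ is the relative entropy of the law of $\bX$ with respect to $\mu^{\otimes k}$.
Marton's transportation inequality \cite{Ma} states that $\bX$ can be coupled with a vector $\bX^*$ of law $\mu^{\otimes k}$
so that the number $N$ of coordinates in which they differ satisfies $\E N\le\sqrt{kD/2}$.
In particular $\E N\le(k-1)\sqrt{d(\bX)}$.

Put $S=\Sigma\bX$, $S^*=\Sigma\bX^*$, and let $Z$ be uniform on $A$ and independent of everything else.
We have $S^*-S-Z\in NA-(N+1)A$. Also $H(N)\le(1+\E N)\log2$, by comparison with a geometric distribution.
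The Pl\"unnecke--Ruzsa inequality now gives
$$H(S^*)+\ell\le H(S^*,S+Z)\le H(S+Z)+H(S^*-S-Z)\le H(S+Z)+\ell+3L\,\E N+2L .$$
Let $W=(X_1,\dots,X_{k-1})$. Then $H(X_k\mid W)\ge H(\mu)-D$, so
\begin{align*}
H(S+Z)-H(S)=I(Z;S+Z)&\le I(Z;X_k+Z,W)\\
&=H(X_k+Z\mid W)-H(X_k\mid W)\le\ell+L-H(\mu)+D .
\end{align*}
It remains to combine these bounds with $(k-1)g_k(\mu)=kH(\mu)-H(S^*)$ and $(k-1)g(\bX)=kH(\mu)-D-H(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:higher}]
We may assume that $R\ge ne^{-L}$.
Indeed, $f=A/\sqrt n$ has $T_2(f)\ge ne^{-L}$ by the Cauchy--Schwarz inequality, so it satisfies the hypothesis with $R=ne^{-L}$.
As $k>L$, it follows that $\log T_{k'}(f)\ge(k'-1)(\log R-1)$ for $k'=k$, and hence for all $k'\ge k$.

Let $N$ be the least integer with $(500/499)^N\ge3L^{3/2}$; then $31^N\le L^{O(1)}$.
By Lemma \ref{l:start} there is a configuration of length $16^NkL^3$ with $\psi\ge\log R-1$.
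By (\ref{f:trivial}) it has $d\le L+1$, and so $\psi-L^{-1/2}\sqrt d\ge\log R-3$.
Applying Lemma \ref{l:step} $N$ times, we obtain a configuration of length $s$, where $kL^3\le s\le kL^{O(1)}$, with
$\psi-3L\sqrt d\ge\log R-3$.
The law $\mu_0$ of its coordinates has entropy at least $\ell-L-3$, by (\ref{f:trivial}).
Lemma \ref{l:transfer} gives $g_s(\mu_0)\ge\log R-4$.

By compactness, some probability measure $\mu$ on $A$ maximizes
\begin{equation}\label{f:max}
g_s(\mu)+\frac{\ell-H(\mu)}L .
\end{equation}
Put $b=\ell-H(\mu)$. By (\ref{f:trivial}), $\ell-b+b/L\ge\log R-4\ge\ell-L-4$. Thus
\begin{equation}\label{f:b}
b\le2L,\qquad H(\mu)\ge\log R-6 .
\end{equation}
Let $X_1,X_2,\dots$ be independent with law $\mu$, let $S_m$ be their partial sums, and put $\delta_m=I(X_1;S_m)$.
This sequence is nonnegative and nonincreasing, and $\delta_2\le L+b\le3L$.
So there is $m\in\{2s,3s,\dots,(L^7+1)s\}$ with $\delta_{m-s}-\delta_m\le3L^{-6}$.

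Let $\bX_z$ be the configuration $(X_1,\dots,X_s)$ conditioned on $S_m=z$, and let $\mu_z$ be the law of its coordinates.
We average over $z$ according to the law of $S_m$.
Given $S_s$, the vector $(X_1,\dots,X_s)$ is independent of $S_m$.
Also $H(X_i\mid X_1,\dots,X_{i-1},S_m)=H(\mu)-\delta_{m-i+1}$. Therefore
$$\E_zg(\bX_z)=g_s(\mu),\qquad \E_z(\ell-H(\mu_z))=b+\delta_m\le5L,$$
$$\E_zd(\bX_z)=\frac1{s-1}\sum_{i=2}^s(\delta_{m-i+1}-\delta_m)\le3L^{-6}.$$
Since $s\ge L^4$, Lemma \ref{l:transfer} yields $\E_zg_s(\mu_z)\ge g_s(\mu)-6L^{-2}$.
On the other hand, the maximality of (\ref{f:max}) gives $\E_zg_s(\mu_z)+\delta_m/L\le g_s(\mu)$.
Hence $\delta_m\le6/L$.

Put $U=X_2+\dots+X_m$, $V=S_m$ and $B=\{a\in A:\rho(a;U,V)\ge e^{-3}\}$.
By Lemma \ref{l:triple} and Markov's inequality, $\mu(B)\ge1-1/L$.
From $H(\mu)\le\log2+\mu(B)\log|B|+(1-\mu(B))\ell$ and (\ref{f:b}) we get
$$\ell-\log|B|\le\frac{b+\log2}{1-1/L}=b+O(1),$$
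so $|B|\gg e^{H(\mu)}\gg R$.
Finally, $H(U),H(V)\le\ell+mL$ by the Pl\"unnecke--Ruzsa inequality.
Lemma \ref{l:chang} and (\ref{f:mix}) give $\dim B\ll\ell+mL\le\ell+kL^{O(1)}$.
\end{proof}

\section{On symmetric sets with small doubling.}\label{s:doubling}

\begin{proposition}\label{p:doubling}
Assume (\ref{f:standing}). Let $A=-A$, $T_2(A)=\Phi n^2$ and $0<t\le\sqrt{\Phi n}$.
Then there is $B\subseteq A$ with
\begin{equation}\label{f:goal}
|B|\gg t,\qquad \dim B\ll\ell+t/\Phi+L^{O(1)} .
\end{equation}
\end{proposition}

We keep these hypotheses throughout the section.
Note that $ne^{-L}\le\Phi\le n$, and that we may assume $t\ge\Phi$. Put
$$E=T_2(A),\qquad \tau=t/\Phi\ge1,\qquad Q=L^{C_1+2}\ge L^3,\qquad r=A*A .$$
Suppose first that the energy comes from sums of intermediate popularity.
Then the higher energies grow fast enough to pay for the factor $L^{C_1}$ in Proposition \ref{p:higher}.

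\begin{lemma}\label{l:middle}
If the $x$ with $Q^2\Phi<r(x)<n/Q$ contribute at least $E/2$ to $E=\sum_xr(x)^2$, then some $B\subseteq A$ satisfies (\ref{f:goal}).
\end{lemma}

\begin{proof}
The hypothesis forces $n/\Phi>Q^3$.
The range of $r$ in question is covered by $O(L)$ dyadic intervals.
So there are $\Delta\in[Q^2\Phi,n/Q]$ and $\Gamma\subseteq A+A$ such that $r\ge\Delta$ on $\Gamma$ and
$E/L\ll|\Gamma|\Delta^2\le E$.
Put $N(a)=|A\cap(\Gamma-a)|$ and $M=|\Gamma|\Delta/n$. Then $\sum_{a\in A}N(a)\ge Mn$ and
\begin{equation}\label{f:kappa}
\frac Mn\le\frac\Phi\Delta\le\frac1Q,\qquad \frac M{|\Gamma|}\le\frac1Q,\qquad
\kappa:=\frac{M^2}{n|\Gamma|}\gg\frac\Phi{Ln}.
\end{equation}

Let $m=2Q+\lceil\tau L/Q\rceil$.
Take independent variables $U_i$ uniform on $A$ and $V_i$ uniform on $\Gamma$, $1\le i\le m$, and put
$$W=\sum_{i<m}(U_i+V_i),\qquad U=W+U_m,\qquad V=W+V_m,\qquad \rho(a)=\rho(a;U,V).$$
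Fix $a$ in $A_1=\{a\in A:N(a)\ge M/2\}$.
Let $q$ be the law of $W+\xi$, where $\xi$ is independent of $W$ and uniform on $A\cap(\Gamma-a)$. By symmetry,
$$\frac{q(x)}{\PP(U=x)}=\E\Big(\frac n{mN(a)}\sum_{i=1}^m\Gamma(U_i+a)\ \Big|\ U=x\Big).$$
Conditional expectation does not increase the second moment, which gives the first of the bounds
$$\sum_x\frac{q(x)^2}{\PP(U=x)}\le1+\frac n{mN(a)},\qquad
\sum_x\frac{q(x)^2}{\PP(V=x+a)}\le1+\frac{|\Gamma|}{mN(a)}$$
(the sums are over the support of $q$).
The second is proved in the same way, since $\xi+a$ is uniform on a subset of $\Gamma$ of size $N(a)$.
By H\"older's inequality, $1=(\sum_x q(x))^4$ is at most $\rho(a)^2$ times the product of these two sums.
Using (\ref{f:kappa}) and $mN(a)\ge QM$, we obtain
$$\rho(a)^{-2}\le1+\frac{3M}{\kappa mQN(a)},\qquad\mbox{so}\qquad
\rho(a)^2\gg\min\Big\{1,\frac{\kappa mQN(a)}M\Big\}.$$

We claim that $R:=\sum_{a\in A}\rho(a)^2\gg t$.
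Let $A_2$ be the set of $a\in A_1$ for which the last minimum equals $1$.
If $|A_2|\ge t$, the claim is clear.
Otherwise $T_2(A_2)\le t^3\le E\sqrt{\Phi/n}\le EQ^{-3/2}$, and H\"older's inequality gives
$$\Delta\sum_{a\in A_2}N(a)\le\sum_{a\in A_2,\,b\in A}r(a+b)\le T_2(A_2)^{1/4}E^{3/4}\le EL^{-9/8}.$$
Since $\Delta Mn\gg E/L$ and $L$ is large, $\sum_{a\in A_2}N(a)\le Mn/4$.
Hence $\sum_{a\in A_1\setminus A_2}N(a)\ge Mn/4$, and $R\gg\kappa mQn\gg mQ\Phi/L\ge t$, as claimed.

Let $f=\rho/\sqrt R$ on $A$ and $f=0$ elsewhere. Let $\varphi,\varphi'$ be the square roots of the laws of $U,V$.
Then $\sqrt R=\langle f*\varphi,\varphi'\rangle\le\|f*\varphi\|_2$.
As $\varphi$ is supported on $(3m-2)A$, we have $|\widehat\varphi|^2\le e^{3mL}n$.
With $k=mL$, Jensen's inequality gives
$$R^k\le\Big(\int|\widehat f|^2|\widehat\varphi|^2\Big)^k\le\int|\widehat f|^{2k}|\widehat\varphi|^2\le e^{3k}n\,T_k(f).$$
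Proposition \ref{p:higher}, applied with $R/e^3$, provides $B$ with $|B|\gg t$ and
$\dim B\ll\ell+mQ/L\ll\ell+\tau+Q^2$.
\end{proof}

In the remaining case there may be nothing to spare, but we can work with independent variables from the start.

\begin{lemma}\label{l:low}
If $\sum_xr(x)\min\{r(x),Q^2\Phi\}\ge E/4$, then some $B\subseteq A$ satisfies (\ref{f:goal}).
\end{lemma}

\begin{proof}
{\it Step 1: a regular subset.}
For $x\in A+A$ put $v(x)=\min\{1,Q^2\Phi/r(x)\}$, and give a quadruple $a_1+a_2=a_3+a_4$ the weight $v(a_1+a_2)$.
The total weight is at least $\Phi n^2/4$.
Repeatedly delete an element $a$ for which the surviving quadruples with $a_1=a$ have total weight less than $\Phi n/32$.
By symmetry, each deletion destroys weight less than $\Phi n/8$. So a nonempty set $A_0$ remains.
Put $n_0=|A_0|$, $r_0=A_0*A_0$ and $w=vr_0$. Then
\begin{equation}\label{f:regular}
w\le\min\{r_0,Q^2\Phi\},\qquad \sum_{b\in A_0}w(a+b)\ge\Phi n/32\quad\mbox{for all }a\in A_0 .
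\end{equation}
In particular, $n_0\ge n/(32Q^2)$ and $n_0^2\ge\Phi n/32\gg t^2$. As $L$ is large, the former bound gives
\begin{equation}\label{f:A0}
|A_0+A_0|/n_0^2\le e^{2L}/n .
\end{equation}

Let $X_1,X_2,\dots$ be independent and uniform on $A_0$, with partial sums $S_k$. For $k\ge2$ put
$$h_k=H(X_1\mid S_k),\qquad g_k=\frac{h_2+\dots+h_k}{k-1}=\frac{k\log n_0-H(S_k)}{k-1}.$$
Both sequences are nondecreasing. By (\ref{f:A0}) we have $\ell-2L\le h_2\le h_k\le\ell$, and hence
\begin{equation}\label{f:gh}
g_k\le h_k\le g_{Lk}+2 .
\end{equation}

{\it Step 2: a lower bound for $h_k$.}
Let $k=Q^3$. Let $J\in\{2,\dots,k\}$ be the first index maximizing $r_0(X_1+X_J)$, and let $r^*$ be this maximum.
By (\ref{f:regular}), $\PP(r_0(a+X_i)\ge\Phi/64)\ge1/(64Q^2)$ for every $a\in A_0$.
Also $\E(1/r_0(X_1+X_2))$ equals the left side of (\ref{f:A0}). Therefore
$$\E(\Phi/r^*)\le64+e^{2L}\Big(1-\frac1{64Q^2}\Big)^{k-2}\le65 .$$
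Let $W$ consist of $J$, of $X_1+X_J$, and of the other $k-2$ variables $X_i$ in their order.
Compare the law of $W$ with the probability measure giving the mass $r_0(x)/((k-1)n_0^k)$ to each value with second entry $x$.
This gives $H(W)\le\log k+k\log n_0-\E\log r^*$.
Now $W$ determines $S_k$, and $(X_1,W)$ determines $X_1,\dots,X_k$. So
$$h_k\ge H(X_1\mid W)=k\log n_0-H(W)\ge\log\frac\Phi{65Q^3}.$$
By (\ref{f:gh}), $g_{Q^4}\ge\log\Phi-O(\log Q)$.

{\it Step 3: a scale of slow growth.}
Put $k_*=Q^5+\lceil\tau/Q\rceil$.
Suppose that $h_{k_*}\ge\log t$. For $k=Lk_*$ and $f=A_0/\sqrt{n_0}$, Jensen's inequality and (\ref{f:gh}) give
$$T_k(f)=n_0^k\sum_x\PP(S_k=x)^2\ge n_0^ke^{-H(S_k)}=e^{(k-1)g_k}\ge(t/e^2)^k/n .$$
Then Proposition \ref{p:higher} provides $B$ with $|B|\gg t$ and $\dim B\ll\ell+k_*Q\ll\ell+\tau+Q^6$, and we are done.

So let $h_{k_*}<\log t$.
Then for $Q^4\le k\le k_*$ all the numbers $g_k,h_k$ lie in an interval of length $O(\log(\tau Q))$. On the other hand,
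$$\log(k_*/Q^4)\ge\max\{\log Q,\ \log\tau-5\log Q\}\ge\tfrac17\log(\tau Q).$$
Applying the pigeonhole principle along the sequence $2^i+1$, we find $k$ and $m=2k-1$ in $[Q^4,k_*]$ such that
\begin{equation}\label{f:slow}
h_m-h_k\ll1,\qquad g_m-g_k\ll1 .
\end{equation}
These $k$ and $m$ are fixed from now on.

{\it Step 4: sets of small dimension.}
Put $U=X_2+\dots+X_k$ and $V=S_k=X_1+U$.
Both $V$ and $S_m-U$ are sums of $k$ of the variables, including $X_1$.
Thus $H(X_1\mid U,S_m)=H(X_1\mid V,S_m)=h_k$, and
\begin{equation}\label{f:info}
I(X_1;U\mid S_m)=I(X_1;V\mid S_m)=h_m-h_k\ll1 .
\end{equation}
Further, $H(U\mid S_m)$ and $H(V\mid S_m)$ both equal $H(S_k)+H(S_{k-1})-H(S_m)$, which is at most
$$2H(S_k)-H(S_m)=\log n_0+2(k-1)(g_m-g_k)\le\ell+O(k).$$
Let $Z$ be uniform on $A$ and independent of everything else.
Let $W'$ consist of $X_2+X_m$ and of the $X_i$ with $i<m$, $i\ne2$. Then
\begin{align*}
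H(V+Z\mid S_m)-H(V\mid S_m)&=I(Z;V+Z,S_m)\\
&\le I(Z;X_2+Z,W')\le\ell+L-h_2\le3L,
\end{align*}
and the same holds for $U$. Since $L\le k$, we conclude that
\begin{equation}\label{f:noise}
H(U+Z\mid S_m),\ H(V+Z\mid S_m)\le\ell+O(k).
\end{equation}

Let $Y_z$ be the mixture of $U$ and $V$, both conditioned on $S_m=z$.
Take it independent of $Z$, and put $e(z)=H(Y_z+Z)-\ell\ge0$.
By (\ref{f:mix}), (\ref{f:info}), (\ref{f:noise}) and Lemma \ref{l:triple},
$$\E\,e(S_m)\ll k,\qquad \sum_{a,z}\PP(X_1=a,\,S_m=z)\log\frac1{\rho_{Y_z}(a)}\ll1 .$$
For a large absolute constant $C_2$, put $B_z=\{a\in A_0:\rho_{Y_z}(a)\ge1/C_2\}$ if $e(z)\le C_2k$,
and $B_z=\emptyset$ otherwise. By Markov's inequality,
\begin{equation}\label{f:good}
\PP(X_1\in B_{S_m})\ge3/4 .
\end{equation}
We claim that for any $z_1,\dots,z_N$
\begin{equation}\label{f:union}
\dim(B_{z_1}\cup\dots\cup B_{z_N})\ll\ell+Nk .
\end{equation}
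Indeed, we may assume that these sets are nonempty.
Let $Y$ be the sum of independent copies of $Y_{z_1},\dots,Y_{z_N}$.
By (\ref{f:KV}), $H(Y)\le H(Y+Z)\le\ell+C_2Nk$.
By (\ref{f:mono}), $\rho_Y\ge1/C_2$ on the union. So Lemma \ref{l:chang} gives (\ref{f:union}).

{\it Step 5: the size of these sets.}
For $a\in A_0$ let $\Omega_a$ be the event $a\in B_{S_m}$.
By (\ref{f:good}), at least $n_0/2$ elements $a$ satisfy $\PP(\Omega_a\mid X_1=a)\ge1/2$. Fix one of them, and put
$$F=\sum_{1\le i<j\le m}v(X_i+X_j)\,A_0(X_i+X_j-a),\qquad \omega=\E\,w(a+X_2)\ge\Phi/32 .$$
Each summand of $F$ lies in $[0,1]$, has mean $\omega/n_0$, and shares a variable with fewer than $2m$ summands. Hence
$$\E F=\binom m2\frac\omega{n_0},\qquad \E F^2\le2m\,\E F+(\E F)^2 .$$
Given $X_1+X_2=x$ and $X_3,\dots,X_m$, the event $\Omega_a$ is determined, and $X_1=a$ has probability $A_0(x-a)/r_0(x)$.
Using this and symmetry, we obtain
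$$\E(F1_{\Omega_a})=\binom m2\E\big(w(X_1+X_2)1_{X_1=a}1_{\Omega_a}\big)
=\binom m2\frac1{n_0}\,\E\big(\overline w\,1_{\Omega_a}\mid X_1=a\big),$$
where $\overline w=\frac1{m-1}\sum_{j=2}^mw(a+X_j)$.
The variable $\overline w$ is independent of $X_1$. It has mean $\omega$ and, by (\ref{f:regular}), variance at most $32Q^2\omega^2/(m-1)$.
As $m\ge Q^4$, Chebyshev's inequality gives $\PP(\overline w<\omega/2)\le1/4$.
It follows that $\E(F1_{\Omega_a})\ge\E F/8$, and by the Cauchy--Schwarz inequality
$$\PP(\Omega_a)\ge\frac{(\E F)^2}{64\,\E F^2}\gg\min\{1,k\Phi/n_0\}.$$

Finally, let $z_1,\dots,z_N$ be independent samples of $S_m$, where $N=\lceil\tau/k\rceil$, and let $B=\bigcup_iB_{z_i}$.
Each of at least $n_0/2$ elements belongs to $B$ with probability $\gg\min\{1,t/n_0\}$.
So for some choice of the samples $|B|\gg\min\{n_0,t\}\gg t$.
By (\ref{f:union}), $\dim B\ll\ell+\tau+k\ll\ell+\tau+Q^5$.
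\end{proof}

\begin{proof}[Proof of Proposition \ref{p:doubling}]
Suppose that Lemma \ref{l:middle} does not apply.
Then one of the sets $\{x:r(x)\le Q^2\Phi\}$ and $\Gamma=\{x:r(x)\ge n/Q\}$ contributes at least $E/4$ to $\sum_xr(x)^2$.
In the first case Lemma \ref{l:low} applies at once.
In the second case note that $|\Gamma|\le EQ^2/n^2=Q^2\Phi$.
Since $A=-A$, for fixed $a_1,a_3$ there are at most $\min\{r(a_1-a_3),|\Gamma|\}$ quadruples with $a_1+a_2=a_3+a_4\in\Gamma$.
Summing over $a_1,a_3$, we get $E/4\le\sum_xr(x)\min\{r(x),Q^2\Phi\}$, and Lemma \ref{l:low} applies again.
\end{proof}

\section{The proof of the main theorem.}\label{s:proof}

We use two standard results (see \cite{TV}).
The Balog--Szemer\'edi--Gowers theorem says that if $T_2(X)\ge|X|^3/M$, $M\ge2$, then some $X'\subseteq X$ has
$|X'|\ge M^{-O(1)}|X|$ and $|X'-X'|\le M^{O(1)}|X'|$.
Ruzsa's triangle inequality says that $|X||Y-Z|\le|Y-X||Z-X|$ for finite sets $X,Y,Z$.
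One application of the former would cost a power of $K$ in the energy, so we need the following variant.

\begin{lemma}\label{l:BSG}
Let $K\ge2$, $|A|\le n$ and $T_2(A)\ge n^3/K$. Then there is a nonempty $A'\subseteq A$ with
$$T_2(A')\ge\frac{n^2|A'|}{64K},\qquad |A'-A'|\le K^{O(\log K)}|A'| .$$
\end{lemma}

\begin{proof}
Apply the Balog--Szemer\'edi--Gowers theorem, remove the resulting subset, and repeat
until the remainder has energy less than $n^3/(16K)$.
Before that moment the remainder has at least $n(16K)^{-1/3}$ elements.
So we obtain disjoint sets $A_1,\dots,A_q$ with $|A_i|\ge K^{-O(1)}n$, $|A_i-A_i|\le K^{O(1)}n$ and $q\le K^{O(1)}$.
Since $T_2^{1/4}$ is a norm, their union has energy at least $n^3/(16K)$.

Put $E_{ij}=\int|\widehat A_i|^2|\widehat A_j|^2=\sum_x|A_i\cap(A_j+x)|^2\le n^3$ and $\kappa=(32Kq^4)^{-2}$.
Form a graph by joining distinct $i,j$ when $E_{ij}\ge\kappa n^3$.
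Suppose that two of the indices $i_1,\dots,i_4$ are distinct and not joined.
By the Cauchy--Schwarz inequality on the dual group, $A_{i_1}\times\dots\times A_{i_4}$ then contains at most $\sqrt\kappa\,n^3$ additive quadruples.
So at least $n^3/(32K)$ quadruples are {\it good}, in the sense that any two of their indices are equal or joined.

If $i,j$ are joined, then some $X=A_i\cap(A_j+x)$ has at least $\kappa n$ elements.
The triangle inequality with this $X$ gives $|A_i-A_j|\le K^{O(1)}n$.
Using it again, we get $|A_i-A_j|\le K^{O(s+1)}n$ whenever $i,j$ are connected by a path of length $s$.

We finish with the standard ball--growing argument. Give the vertex $i$ the weight $|A_i|$.
In the current graph choose a vertex, and take the least $s\ge0$ for which the ball of radius $s+1$ around it
weighs at most twice as much as the ball of radius $s$. Then $s\ll\log K$.
Record the union of the sets $A_i$ over the larger ball, delete the smaller ball, and repeat until no vertex is left.
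The sizes of the recorded sets add up to at most $2n$.
Every good quadruple lies in the set recorded at the first step that deletes one of its indices.
Hence some recorded set $A'$ has $T_2(A')/|A'|\ge n^2/(64K)$.
Moreover, $|A'-A'|\le q^2K^{O(\log K)}n\le K^{O(\log K)}|A'|$.
\end{proof}

\begin{corollary}\label{c:piece}
Let $K\ge2$, $|A|\le n$, $T_2(A)\ge n^3/K$ and $0<\beta\le K^{-1/2}$.
Then there is $B\subseteq A$ with $|B|\gg\beta n$ and $\dim B\ll\beta K+\log n+\log^{O(1)}(2K)$.
\end{corollary}

\begin{proof}
Take $A'$ from Lemma \ref{l:BSG} and put $A^*=A'\cup(-A')$.
By the Pl\"unnecke--Ruzsa inequality, $|A^*+A^*|\le e^L|A^*|$ for some $L\ll\log^2K$ admissible in (\ref{f:standing}).
The number $\Phi=T_2(A^*)/|A^*|^2$ satisfies $\Phi|A^*|\ge n^2/(128K)$, and so $\Phi\ge n/(256K)$.
Thus Proposition \ref{p:doubling} applies to $A^*$ with $t=\beta n/12$, and $t/\Phi\ll\beta K$.
If $B^*$ is the resulting set, then the larger of $B^*\cap A'$ and $(-B^*)\cap A'$ is as required.
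\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $n=|A|$ and $\beta=\min\{\alpha,(40K)^{-1/2}\}$, and start with $B=\emptyset$.
As long as $|B|<\alpha n$, we have $T_2(B)\le|B|^3\le n^3/(8K)$, and therefore
$$T_2(A\setminus B)\ge(1-8^{-1/4})^4\,n^3/K\ge n^3/(40K).$$
Apply Corollary \ref{c:piece} to $A\setminus B$, with $40K$ in place of $K$, and add the resulting set to $B$.
After $O(\alpha/\beta)$ steps we reach $|B|\ge\alpha n$.
The dimension of a union is at most the sum of the dimensions, so
$$\dim B\ll\frac\alpha\beta\big(\beta K+\log n+\log^C(2K)\big).$$
If $\beta=\alpha$, this gives (\ref{f:main}).
Otherwise $\beta=(40K)^{-1/2}$ and $\log^C(2K)\ll\beta K$, so the bound is $O(\alpha K+\alpha K^{1/2}\log n)$.

For the last assertion, build $B'$ in the same way, with $16K$ in place of $40K$ and $\beta=(16K)^{-1/2}$,
until $T_2(A\setminus B')<n^3/(16K)$.
There are $O(K^{1/2})$ steps, and each adds $O(K^{1/2}+\log n)$ to the dimension.
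At the end $T_2(B')^{1/4}\ge T_2(A)^{1/4}-T_2(A\setminus B')^{1/4}\ge T_2(A)^{1/4}/2$.
\end{proof}

\section{Some examples.}\label{s:examples}

The two sets below are the usual test cases for additive energy; see \cite{BK,SY}.

\begin{proof}[Proof of Proposition \ref{p:lower}]
In $(\mathbb Z/2\mathbb Z)^N$ the set $V=\Span\Lambda$ is a subspace of dimension at most $|\Lambda|$.
So $|A\cap V|\ge\alpha n$ always implies $|\Lambda|\ge\log_2(\alpha n)$.
It is enough to give one example for each of the other two terms.

Let $A=P+\{e_1,\dots,e_K\}$, where $P$ is a subspace of size $n/K$ and the $e_i$ are linearly independent modulo $P$.
Then $T_2(A)\ge|P|n^2=n^3/K$.
The space $V$ meets at most $|\Lambda|$ of the cosets $P+e_i$, whence $|\Lambda|\ge\alpha K$.

Now let $A$ be the union of $K^{1/2}$ cosets $P_i+e_i$ of size $2^h=nK^{-1/2}\ge\sqrt n$,
where $e_i\notin P_i$ and the spaces $P_i+\langle e_i\rangle$ form a direct sum.
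Then $T_2(A)\ge K^{1/2}2^{3h}=n^3/K$.
A nonempty intersection $V\cap(P_i+e_i)$ has $2^{u_i}$ points for some $u_i\le h$, and it spans a space of dimension $u_i+1$.
Thus $\sum(u_i+1)\le|\Lambda|$.
Since $2^u/(u+1)$ is nondecreasing on the nonnegative integers, $\alpha n\le|\Lambda|2^h/(h+1)$.
This gives $|\Lambda|\gg\alpha K^{1/2}\log n$.
\end{proof}

\begin{note}\label{n:cube}
The last term in (\ref{f:main}) cannot be replaced by $o(\log K\log\log K)$.
Take $A=\{0,1\}^m\subseteq\mathbb Z^m$ with $m$ large.
Then $T_2(A)=6^m$, so we may put $K=(4/3)^m$ and $\alpha=1/K$.
The other terms in (\ref{f:main}) are $O(m)$.
Let $B\subseteq A$ and $|B|\ge\alpha|A|=(3/2)^m>\sum_{i\le m/10}\binom mi$.
By the Sauer--Shelah lemma, a coordinate projection maps $B$ onto $\{0,1\}^s$ for some $s>m/10$.
This cube contains a dissociated set of size $\gg s\log s$ (see \cite{LY}).
Choosing a preimage in $B$ for each of its elements, we get $\dim B\gg m\log m\gg\log K\log\log K$.
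\end{note}

\end{document}
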